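# Logarithmic charge fluctuation and an extended critical phase in monitored circuits with U(1) symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze a (1+1)-dimensional circuit of charge-conserving Haar-random gates and projective measurements, with a charged qubit and a neutral $d$-level qudit on each site. For every $d$, including the qubit chain $d=1$, and every measurement rate $p>0$, we prove that the bipartite charge fluctuation grows at most logarithmically. At filling $\bar n$, the Luttinger parameter is at most $2\pi\bar n(1-\bar n)(1-p)/\sqrt p$. For the classical model that describes $d=\infty$, we prove that at small fixed $p$ the fluctuation does grow logarithmically, up to arbitrarily large lengths. Since it is bounded for $p>1/2$, this establishes a charge-fluctuation transition and an extended critical phase, which had rested on replica field theory and numerics. A lower bound at finite $d$ remains open.

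## I. Introduction

Measurements interspersed in a unitary evolution can drive phase transitions in individual quantum trajectories [1]. A conserved $U(1)$ charge is expected to add a charge-sharpening transition, between a phase in which the measurement record fixes the charge profile and one in which it does not [2]. For circuits with large neutral qudits, Barratt et al. [3] predicted that the weakly monitored phase is critical. Its bipartite charge fluctuation should have the Tomonaga-Luttinger-liquid (TLL) form $F_A\simeq(K/\pi^2)\ln|A|$.

Oshima and Fuji [4] tested this prediction on qubit chains of up to 36 sites and found TLL scaling only at the transition. Below it, the charge correlation exponent drifted under the TLL value 2, and correlations between antipodal regions grew with system size. They left open whether the chains were too short or the large-$d$ theory fails at $d=1$.

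Later work recovered the critical phase from field theories of interacting fermions [5], Bayesian inference [6] and fluctuating hydrodynamics [7], and found related physics in mixed states [8]. These arguments use replicas, continuum approximations or simulations. To our knowledge, neither the logarithmic law nor the existence of the transition has been proved, even at $d=\infty$.

The closest rigorous results concern integer-valued height functions. They begin with Fröhlich and Spencer [9] and cover shifted Gaussian fields arising in inference [10], tilted solid-on-solid models [11], and models with independently frozen edges [12]. They do not apply here, because the local weights have bounded support and depleted regions create defects with long-range correlations in time.

In this paper we prove a logarithmic upper bound for all $d$ and all $p>0$. It excludes the faster growth suggested by Ref. [4], in the model simulated there. We then prove a logarithmic lower bound at $d=\infty$, using a coupling that removes the integer constraint on a height function one scale at a time.

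Section II defines the model, Sec. III presents the results, and Sec. IV discusses open questions. Appendix A proves the upper bound, and Appendices B and C prove the lower bound.

## II. Model

Each site of a ring of even length $L$ carries a charge $n_i\in\{0,1\}$ and a neutral qudit of dimension $d$. Two-site gates form a brick wall and are independently Haar distributed in each charge block. After every layer, each site is measured in the computational basis with probability $p$. The initial state is a basis state of charge $\bar nL$, with $0<\bar n<1$. The case $d=1$ is the circuit of Ref. [4].

For an interval $A$, let $n_A=\sum_{i\in A}n_i$. We write $F_A^{(d)}(t)$ for the quantum variance of $n_A$, averaged over trajectories.

In the $d=\infty$ model of Refs. [2,3], each gate exchanges its two charges according to a fair coin. The record $\mathcal R$ lists the positions and outcomes of the charge measurements, and

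$$F_A^{(\infty)}(t)=\mathbb E\,\mathrm{Var}(n_A\,|\,\mathcal R).\tag{1}$$

We take this monitored exclusion process as the definition of $d=\infty$. Without conditioning, it converges to the uniform distribution at fixed charge.

We repeatedly use the fact that extra information cannot increase an expected conditional variance. A first consequence is

$$F_A^{(d)}(t)\le F_A^{(\infty)}(t).\tag{2}$$

To see this, append a final measurement of all charges. An averaged gate maps $\rho$ to $\sum_q(P_q/\mathrm{Tr}P_q)\otimes\mathrm{Tr}_{\rm pair}(P_q\rho)$, where $P_q$ projects the pair onto charge $q$. Hence $\mathcal R$ and the final charges have the same joint law as in the exclusion process, as also used in Ref. [13]. The left side of Eq. (2) additionally conditions on the gates and the qudit outcomes.

We also need results of Borcea, Brändén and Liggett [14]. A law on $\{0,1\}^N$ is *strongly Rayleigh* if its generating polynomial has no zero with all variables in the open upper half-plane.

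- The class contains point masses. It is closed under adjoining a deterministic coordinate, marginalizing, conditioning on a coordinate, and exchanging two coordinates with any fixed probability.
- Its members satisfy $\mathbb E\prod_{i\in S}n_i\le\prod_{i\in S}\mathbb En_i$, and $\sum_{i\in S}n_i$ is distributed as a sum of independent Bernoulli variables.

In particular, at $d=\infty$ the conditional state is strongly Rayleigh for every record.

## III. Analytical results

### A. Charge fluctuation

#### 1. Bipartite charge fluctuation

Define

$$\chi=\bar n(1-\bar n)\frac{L}{L-1},\qquad \Lambda=\frac{1-p}{\sqrt p},\qquad K_+=2\pi\chi\Lambda .$$

**Theorem 1.** *For all $1\le d\le\infty$, all $p>0$ and every interval $A$,*

$$\limsup_{t\to\infty}F_A^{(d)}(t)\le\frac{K_+}{\pi^2}\,(\ln|A|+2)+\chi .\tag{3}$$

*The same bound holds at every finite time if $\chi$ is replaced by $1/2$ throughout.*

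The proof constructs a linear estimate of $n_A$ from the record and bounds its error. The dependence on $p^{-1/2}$ agrees with the Gaussian theories of Refs. [3,7].

Our main result is the reverse inequality.

**Theorem 2.** *Fix $0<\bar n<1$ and $K>0$. There are $p_0>0$ and $A_0$, independent of $L$, such that for $p\le p_0$ and $A_0\le|A|\le L/2$,*

$$\liminf_{t\to\infty}F_A^{(\infty)}(t)\ge\frac{K}{\pi^2}\ln|A| .\tag{4}$$

The rate $p$ stays fixed as $|A|\to\infty$, so Eq. (4) excludes saturation at any length.

The proof gives the observer extra information until only an integer height function on a coarse space-time lattice is unknown. We couple this function to a real field whose integer constraints survive only on sparse islands. An isolated island can be released from its constraint exactly, with a failure probability that is a high negative power of its isolation distance. Iterating leaves a continuous field, to which a Mermin-Wagner argument applies.

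For $p>1/2$, the percolation picture of Ref. [2] shows that $F_A^{(d)}$ is bounded. Unmeasured legs then form subcritical bond percolation on the square lattice of gates, whose cluster radii have exponential tails [15]. Charge conservation determines the total final charge of each cluster from the record. The unknown part of $n_A$ is therefore at most the number of sites in $A$ whose cluster contains a final leg outside $A$. Its $L^2$ norm is at most $\sum_{i\in A}Ce^{-c\,\mathrm{dist}(i,\bar A)}=O(1)$. Equation (2) extends the bound to every $d$.

Finally, $F_A^{(\infty)}$ is nonincreasing in $p$, because raising $p$ adds information. Thus **at every filling, the $d=\infty$ model has a transition at some $0<p_t\le1/2$ between unbounded and bounded charge fluctuation.**

#### 2. TLL-like scaling behaviors

At fixed total charge, $F_A=-\sum_{i\in A,\,j\notin A}\langle n_in_j\rangle_c$, where $\langle\cdot\rangle_c$ is the trajectory-averaged covariance. Suppose that $-\langle n_in_j\rangle_c$ decays asymptotically as a positive multiple of $|i-j|^{-a}$. An exponent $a<2$ gives power-law growth of $F_A$, while $a>2$ gives saturation. Theorem 1 therefore forces $a\ge2$ for every $d$ and $p>0$. Theorem 2 forces $a=2$ at $d=\infty$ and small $p$.

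The exponents below 2 reported in Ref. [4] are consequently finite-size effects. The bound derived in Appendix A crosses over from thermal to TLL behavior at a wavelength of order $2\pi\Lambda$. At $p=0.06$ this is about 24 sites, comparable to the largest half-filled chain simulated there.

Reference [4] located the transition through the covariance of two antipodal quarters $A$ and $C$. For every $d$, Theorem 1 gives

$$|\langle n_An_C\rangle_c|\le\sqrt{F_AF_C}=O(\ln L).$$

At $d=\infty$ we can say more, because $c_{ij}=-\langle n_in_j\rangle_c\ge0$ for $i\ne j$. Let $f$ be the unit-amplitude cosine of wavelength $L$ centered on $A$. The averaged variance of $\sum_if_in_i$ equals $\sum_{i<j}c_{ij}(f_i-f_j)^2$, which is at least $2|\langle n_An_C\rangle_c|$. Equation (A3) then gives the steady-state bound

$$|\langle n_An_C\rangle_c|\le K_+/4+O(1/L).$$

This covariance therefore stays bounded on both sides of the transition.

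### B. Charge-resolved entanglement

The weights of the charge sectors of the reduced density matrix are encoded in the charged moment $Z_1(\phi)=\langle e^{i\phi n_A}\rangle$. At $d=\infty$, given the record, $n_A$ is distributed as a sum of independent Bernoulli variables with some means $u_j$. Thus

$$-\ln|Z_1(\phi)|=-\tfrac12\sum_j\ln\!\big[1-4u_j(1-u_j)\sin^2(\phi/2)\big].$$

For $0\le x\le1$ and $0\le y<1$ we have $xy\le-\ln(1-xy)\le-x\ln(1-y)$. Averaging over records gives, for $|\phi|<\pi$,

$$2\sin^2\frac\phi2\;F_A^{(\infty)}\le-\mathbb E\ln|Z_1(\phi)|\le-4\ln\!\Big(\cos\frac\phi2\Big)F_A^{(\infty)}.\tag{5}$$

At small $p$, the middle expression is therefore of order $\ln|A|$ for every such nonzero flux. Both coefficients behave as $\phi^2/2$ at small $\phi$, as in TLL theory.

## IV. Discussion

Any nonzero measurement rate reduces the charge fluctuation of the $U(1)$-symmetric Haar circuit to at most a logarithm. At $d=\infty$ the logarithm is attained throughout an interval of rates, with a coefficient that diverges as $p\to0$. By the argument for Eq. (2), the lower bound also holds at every $d$ for the state conditioned on $\mathcal R$ and averaged over gates.

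We have not proved a lower bound for the pure trajectories at finite $d$. Such a proof will probably have to use interactions, since monitored free fermions are predicted to saturate at exponentially large lengths [16]. Our $p_0$ is also far too small to locate the transition. Logarithmic growth for all $p<p_t$, pointwise inverse-square correlations, and the predicted value $K=2$ at the transition [3] remain unproved.

## Appendix A: Linear estimate of the charge

By Eq. (2), it suffices to prove Theorem 1 for the exclusion process. We may assume $p<1$. We use a Kalman-type filter [17].

Regard $n$ as a vector in $\mathbb R^L$. Let $\Pi$ be the orthogonal projection that averages over each gate of the current layer. The layer maps $n$ to $\Pi n$ plus noise of zero conditional mean. In the uniform state $\mathbb E(n_i-n_{i+1})^2=2\chi$, so the noise has covariance $\chi(1-\Pi)$.

For an estimate $\hat n$, put $\zeta=n-\hat n$ and $\Sigma=\mathbb E\,\zeta\zeta^T/\chi$. Updating $\hat n\to\Pi\hat n$ at a gate layer gives

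$$\Sigma\to\Pi\Sigma\Pi+1-\Pi .\tag{A1}$$

Suppose that $\Sigma\le S\le1$ before a measurement layer. Set $r=(1-p)/p$ and $G=S(S+r)^{-1}$. Let $\eta$ be the diagonal matrix indicating the measured sites, which is independent of $\zeta$. The update $\hat n\to\hat n+G\eta\zeta/p$ uses only the record and gives

$$\Sigma\to(1-G)\Sigma(1-G)+rG\,\mathrm{diag}(\Sigma)\,G\le\frac{rS}{S+r}.\tag{A2}$$

The range of $\Pi$ contains one Bloch vector for each momentum $k$ modulo $\pi$. Bloch vectors of consecutive layers have squared overlap $\cos^2k$. Take $S=\sigma(k)$ on the range of $\Pi$ and $S=1$ on its kernel. Equations (A1) and (A2) preserve this form, with

$$\sigma\to\frac{r\sigma}{\sigma+r}\cos^2k+(1-p)\sin^2k .$$

In the uniform state, start from $\hat n_i=\bar n$, with $\sigma(0)=0$ and $\sigma(k)=1$ otherwise. The iteration decreases to the nonnegative solution of $\sigma^2=\Lambda^2(1-\sigma)\sin^2k$, which satisfies $\sigma\le\Lambda|\sin k|$.

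Now run the filter over the last $s$ layers only, and take $t\to\infty$ followed by $s\to\infty$. For any real $f$ we obtain

$$\limsup_{t\to\infty}\mathbb E\,\mathrm{Var}(f\cdot n\,|\,\mathcal R)\le\chi\max_\Pi\Big[\Lambda\langle\Pi f,|\sin k|\,\Pi f\rangle+\|(1-\Pi)f\|^2\Big],\tag{A3}$$

where the maximum is over the two types of layer.

For $f=1_A$, the last term is at most 1. In the orthonormal basis of gates, $\Pi1_A=(1_{B_1}+1_{B_2})/\sqrt2$, where $B_1$ and $B_2$ are intervals of at most $|A|$ gates. The Fourier series

$$|\sin k|=\frac4\pi\sum_{j\ge1}\frac{1-\cos2jk}{4j^2-1}$$

gives, for either interval,

$$\langle1_B,|\sin k|\,1_B\rangle\le\frac4\pi\sum_{j\ge1}\frac{\min(j,|A|)}{4j^2-1}\le\frac{\ln|A|+2}{\pi}.$$

The quadratic form of $\Pi1_A$ is at most twice this, which proves Eq. (3).

At finite time, the noise covariance is at most $\frac12(1-\Pi)$ and the initial error vanishes. We can then use the fixed point $\sigma$ from the start, with $\chi$ replaced by $1/2$. ∎

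## Appendix B: Reduction to a height model

The coins of the exclusion process define world lines, which we call strands. Each strand carries a constant charge. Since we seek a lower bound, we may continue the process beyond the observation time and reveal further information, including auxiliary random variables. Everything revealed is called the *data*.

### 1. Integer heights

Choose integers $\nu\ll\tau\ll X$, with $X$ divisible by 4. Place *nodes* at the space-time points $(iX,jX^2)$, and orient the bonds of this lattice rightward and upward. Choose coordinates so that $A$ is observed at time $X^2/4$ and its left endpoint is at $X/2$.

Let $o$ be the face containing that endpoint, and let $\Omega$ be the square of faces of radius $\ell$ about $o$. We assume that $\ell$ is large and $10X^2\ell\le|A|$. Only bonds bordering $\Omega$, and their nodes, are used. Each node has a *window* of $4\nu$ consecutive sites centered on it, with $\nu$ sites assigned to each incident bond.

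*Mixing gates.* Follow the strands of a window forward for $\tau$ layers. A gate shared by two of them is a mixing gate. The set of sites they occupy does not depend on the coins at these gates. Given all other coins, the mixing coins produce a permutation $\omega$ of the ordered strands, with some law $Q$.

Declare the node *mixed* with probability $(\min Q)/Q(\omega)$. Conditional on being mixed, its permutation is exactly uniform.

*Source gates.* For each bond, pair its $\nu$ sites at the tail with its $\nu$ sites at the head. Trace each pair backward until the two strands first emerge from a common gate, called its source. If the tail is at time $jX^2$, stop and discard the pair in any of these cases:

- No source has been found by time $(j-\frac12)X^2$.
- A strand gets farther from the tail's column than $2X$ for a horizontal bond, or $X/4$ for a vertical bond.
- For a vertical bond, the upper strand belongs to the tail node's set of $4\nu$ sites at time $jX^2+\tau$.

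Traces from the same row lie on distinct strands, and these rules also keep traces from different rows disjoint. Hence all source and mixing gates are located without consulting the coin of any such gate.

Call a bond *intact* if both its nodes are mixed and no measurement occurs within $3X$ in space and $2X^2$ in time of its tail. A retained pair is *active* if its two charges differ. For an intact bond $e$, let $m_e$ count its active pairs, and let $I_e$ count those that send their particle to the head. For other bonds, put $m_e=I_e=0$.

Reveal the measurement positions, which nodes are mixed, and all coins and charges, with two exceptions:

- For active pairs of intact bonds, hide the source coins and the charges from the source to the windows.
- For nodes of intact bonds, hide the mixing coins and the charges during mixing. The outgoing charges are revealed.

No hidden charge is measured, so the data determine $\mathcal R$.

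Each hidden source coin gives its pair a fair orientation. At a mixed node, the likelihood of the outgoing charges is a constant if the incoming total matches them, and zero otherwise. The conditional law of $I$ is therefore proportional to $\prod_e\binom{m_e}{I_e}$ on integer flows of known divergence.

Identify bonds with edges of the dual lattice, whose vertices are the faces. Then

$$I=I^0+\nabla g,$$

where $I^0$ is determined by the data and $g$ is an integer function vanishing outside $\Omega$.

At the observation time, the only hidden charges lie on upper strands of the vertical bonds between rows 0 and 1. Those in columns $i\ge1$ lie in $A$, and the others do not. Summing their $I_e$ telescopes to

$$n_A=\text{known integer}\pm g(o).\tag{B1}$$

### 2. Real heights

For $M>0$, let $w\propto e^{-V}$ be the probability density with $V(x)=(1-x^2/M^2)^{-1}$ for $|x|<M$ and $V=\infty$ otherwise. Independently of everything else, draw $\xi_e\sim w$ on edges and $U_z$ uniform in $[0,1)$ on $\Omega$. Put $U=0$ outside $\Omega$.

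Set $h=g-U$, so that $g=\lceil h\rceil$. Reveal $Y_e=I_e-\nabla U_e-\xi_e$, and define

$$b_e=\min\Big\{\tbinom{m_e}{j}:\ j\in\mathbb Z,\ |j-Y_e|\le M+1\Big\},$$

where out-of-range binomial coefficients are zero. In the manner of Edwards and Sokal [18], leave $e$ *unfrozen* with probability $b_e/\binom{m_e}{I_e}$. Otherwise *freeze* it: reveal $I_e$ and the values of $U$ at its endpoints, which become *pins*.

On an unfrozen edge the binomial weight cancels, leaving $b_e\,w(\nabla h_e-y_e)$ with $y_e=Y_e-I^0_e$. On a frozen edge all factors are known. Thus $h$ has conditional density proportional to

$$W(h)=\prod_{e\ \rm unfrozen}w(\nabla h_e-y_e),\tag{B2}$$

and $\nabla h_e-y_e=\xi_e$ on unfrozen edges.

The reference measure in Eq. (B2) is as follows. An *island* is a connected component of frozen edges, possibly a single vertex. Its internal height differences are known, so it has one free height. This height carries counting measure on a known coset of $\mathbb Z$ if the island contains a pin, and Lebesgue measure otherwise. Vertices outside $\Omega$ are fixed at zero and count as pins.

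We call any conditional law of this form *admissible*. Freezing more edges, by revealing $\nabla h$ on them, preserves admissibility and creates no new pins.

### 3. Sparseness of frozen edges

**Lemma 1.** *Given $M$ and $\varepsilon>0$, one can choose $\nu,\tau,X,p_0$ so that the following holds for $p\le p_0$ and all large $t$. Let $\mathcal S$ be a set of bonds bordering $\Omega$, at mutual distances at least 10, with $\sum_{e'\in\mathcal S\setminus e}|e-e'|^{-1/2}\le1$ for each $e\in\mathcal S$. Then*

$$\mathbb P(\text{all of }\mathcal S\text{ is frozen})\le C_0\,\varepsilon^{|\mathcal S|},$$

*where $C_0\ge1$ depends only on $\bar n$.*

*Proof.* The construction depends on at most $L/2$ charges at its earliest time. Under the uniform law at fixed charge, their density relative to independent Bernoulli($\bar n$) variables is a ratio of binomial probabilities, which Stirling's formula bounds uniformly in $L$. At the cost of $C_0$, we may therefore give the strands independent charges.

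First consider one bond, and give its $8\nu$ window sites independent charges. We show that its freezing probability $\varepsilon'$ can be made arbitrarily small.

(i) As $X\to\infty$ at fixed $\nu$ and $\tau$, its backward strands converge under diffusive scaling to independent Brownian motions. Indeed, they move independently except at the $o(X^2)$ gates they share. Strands change order only at shared gates, and the third discard rule has vanishing probability. The number of retained pairs therefore asymptotically dominates a binomial variable with $\nu$ trials and a fixed positive success probability.

(ii) Each retained pair is independently active with probability $2\bar n(1-\bar n)$, with a fair orientation. On an intact bond, $m_e\to\infty$ and $I_e=m_e/2+O(\sqrt{m_e})$ in probability as $\nu\to\infty$. Hence $b_e/\binom{m_e}{I_e}\to1$.

(iii) By recurrence, any two strands on $\mathbb Z$ change order infinitely often. So as $\tau\to\infty$, every adjacent transposition occurs infinitely often among a node's mixing gates. Each occurrence applies to $Q$ the orthogonal projection that averages over that transposition. In finite dimension, such a product of recurring projections converges to the projection onto their common range [19]. Thus $Q$ becomes uniform, and the probability of being mixed tends to 1.

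We now choose $\nu$, $\tau$ and $X$ in this order, and then $p_0$ so small that nearby measurements are unlikely. This makes $\varepsilon'$ arbitrarily small.

It remains to control shared strands. Call a window site of $\mathcal S$ *stale* if its strand visited an earlier window site of $\mathcal S$, and let $H$ count the stale sites. Given the coins, the other window sites have independent charges. The local coins, measurements and auxiliary variables of different bonds of $\mathcal S$ are also independent. If $H<|\mathcal S|/2$, at least half of the bonds have no stale site. Therefore

$$\mathbb P(\text{all frozen})\le\mathbb P(H\ge|\mathcal S|/2)+2^{|\mathcal S|}(\varepsilon')^{|\mathcal S|/2}.$$

The gate position of a strand is a simple random walk. Its point probabilities are at most $C/\sqrt{\text{time}}$ and, by unimodality, at most $C/|\text{displacement}|$. Sites at nodes a lattice distance $D\ge1$ apart thus share a strand with probability at most $C/(X\sqrt D)$. The hypothesis on $\mathcal S$ gives $\mathbb EH\le C\nu^2|\mathcal S|/X$.

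Run an initially empty exclusion process with the same coins. At each window site of $\mathcal S$, exchange its content with a new occupied auxiliary site. The final auxiliary occupations are the stale indicators, so their law is strongly Rayleigh. It follows that $\mathbb P(H\ge j)\le(\mathbb EH)^j/j!$, and hence

$$\mathbb P(H\ge|\mathcal S|/2)\le(C'\nu^2/X)^{|\mathcal S|/2}.$$

Taking $X$ sufficiently large before fixing $p_0$ completes the proof. ∎

## Appendix C: Multiscale analysis

Let $B(z,R)$ be the sup-norm ball in the dual lattice. Let $\delta(u,v)$ be the least number of unfrozen edges on a path from $u$ to $v$.

Constants are chosen in this order: a large integer $\mu$, then $M$, a large integer $\ell_0$, a small $\varepsilon$, and the parameters of Lemma 1. Every edge whose gradient we change will immediately be frozen, so $\nabla h_e-y_e=\xi_e$ always holds on unfrozen edges.

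### 1. Removing one pin

A *ramp* of radius $R$ about $z$ is a function $0\le f\le1$ determined by the data. It equals 1 on $B(z,R)$, vanishes at distance at least $2R$ from $z$, is constant on islands, and satisfies $|\nabla f|\le2/R$. The function

$$\Phi(s)=\ln W(h)-\ln W(h+sf)$$

is convex, with $\Phi(0)=0$. Call the ramp *soft* if $\Phi(s)+\Phi(-s)\le(s/\mu)^2$ for all $|s|\le\mu$.

Put $\Gamma_e=64(1-|\xi_e|/M)^{-3}$. These variables are independent and have all moments, and $\kappa=\mathbb E\Gamma_e$ does not depend on $M$. Set $M=20\sqrt\kappa\,\mu$.

Every ramp of radius $R$ about $z$ is soft on the event

$$\sum_{e\subset B(z,2R)}\Gamma_e\le100\kappa R^2.\tag{C1}$$

Indeed, Eq. (C1) implies $|s\nabla f_e|\le(M-|\xi_e|)/2$ for $|s|\le\mu$. Since $V''(x)\le8M^{-2}(1-|x|/M)^{-3}$, edge $e$ then contributes at most $\Gamma_e(2s/MR)^2$ to $\Phi(s)+\Phi(-s)$.

The ball has at most $40R^2$ edges. Markov's inequality for a high centered moment shows that Eq. (C1) fails with probability at most $R^{-76}$ for large $R$.

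Suppose now that $B(z,2R)\subset\Omega$ contains pins, all within $B(z,R)$. An *attempt* with the ramp $f$ consists of these steps:

1. Freeze all edges in $B(z,R)$.
2. Draw $u$ uniformly in $[0,1]$. Declare success with probability $\min_{-u\le s\le1-u}W(h+sf)/W(h)$.
3. On success, replace $h$ by $h+sf$, with $s$ uniform in $[-u,1-u]$, and delete the pins in $B(z,R)$.
4. Reveal whether the attempt succeeded, and freeze all edges in $B(z,2R)$.

**Lemma 2.** *An attempt preserves admissibility.*

*Proof.* Let $\varphi(h)$ be the success probability averaged over $u$. It depends only on gradients in $B(z,2R)$. After step 1, use the height $x$ of the central island as a coordinate along lines parallel to $f$. On each line, the pin restricts $x$ to a coset of $\mathbb Z$.

Almost every unit interval contains exactly one point of that coset. On success, $a=x-u$ therefore has Lebesgue density proportional to $\min_{[a,a+1]}W$. The new coordinate $x'$ has Lebesgue density proportional to

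$$\int_{x'-1}^{x'}\min_{[a,a+1]}W\;da=W(x')\varphi(x').$$

The proportionality constant is the same on every line, and the integer constraint is gone. On failure, the weight is $W(1-\varphi)$ and the constraint remains. In both cases, step 4 makes $\varphi$ a known constant. ∎

### 2. Iteration

Define

$$\ell_{k+1}=\lceil\ell_k^{3/2}\rceil,\qquad\lambda_0=1,\qquad\lambda_{k+1}=\lambda_k(1-3\ell_k^{-1/4}).$$

For large $\ell_0$, all $\lambda_k\ge1/2$. Stage 0 is the outcome of Appendix B.

At stage $k$, a vertex $z$ is *bad* if $B(z,\ell_k)$ contains a pin, or if $\delta(z,v)<\lambda_k\ell_k$ for some $v$ at distance $\ell_k$. A *cluster* is a nonempty set of bad vertices of diameter at most $10\ell_k$, at distance greater than $3\ell_k^{5/4}$ from all other bad vertices. Its center is its lexicographically first vertex.

Put $R_j=20\cdot2^j\ell_k$, and let $J$ be maximal with $R_J\le\ell_k^{5/4}$. Then $J\ge\frac15\log_2\ell_k$. About a center $z$, define for $0\le j<J$

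$$f_j(v)=\max\Big\{0,\ 1-\frac{2\,\delta(v,B(z,R_j))}{R_j}\Big\}.\tag{C2}$$

Any path from radius $R_j$ to radius $2R_j$ contains $R_j/\ell_k$ successive pieces of displacement $\ell_k$, each starting at a good vertex. It therefore has at least $R_j/2$ unfrozen edges. Hence the $f_j$ are ramps, and their gradients have disjoint supports.

To reach stage $k+1$, process the clusters containing pins in lexicographic order. For each, make attempts with $f_0,f_1,\dots$ until one succeeds or all fail. Different clusters use disjoint balls, so each height changes by at most 1 per stage.

**Lemma 3.** *For large $\mu$, given the data before a cluster is processed, the probability that all its ramps are soft and all its attempts fail is at most $\ell_k^{-75}$.*

*Proof.* Let $\eta=\mu^{-1/2}$. Call $j$ *steep* if $\Phi_j(s_j)>\eta$ for some sign $s_j$. Failures leave $h$ unchanged. By convexity, an attempt at a non-steep $j$ fails with probability at most $\eta$.

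If $j$ is steep and soft, then $\Phi_j(\mu s_j)\ge\mu\eta$, and so $\Phi_j(-\mu s_j)\le1-\mu\eta$. Fix a set $T$ of indices and their signs. The shift

$$h\to h-\mu\sum_{j\in T}s_jf_j$$

preserves the reference measure, because it moves pins by integers. If all $j\in T$ are soft and steep with these signs, it multiplies $W$ by at least $e^{(\mu\eta-1)|T|}$. That event thus has probability at most $e^{-(\mu\eta-1)|T|}$.

Summing over $T$ and the signs bounds the required probability by $(\eta+2e^{1-\sqrt\mu})^J$. Choose $\mu$ so that the base is at most $2^{-375}$. ∎

The next lemma uses a sparse-set argument of the kind familiar from error correction [20].

**Lemma 4.** *If $B(z,5\ell_k)\subset\Omega$, then $z$ is bad at stage $k$ with probability at most $C_0\ell_k^{-14}$.*

*Proof.* We first show that if $z$ is bad at stage $k+1$, then $B(z,3\ell_{k+1})$ contains one of the following:

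- two stage-$k$ bad vertices more than $10\ell_k$ apart;
- the center of a stage-$k$ cluster whose attempts all failed.

Suppose it contains neither. If stage-$k$ bad vertices meet $B(z,2\ell_{k+1})$, they belong to a single cluster, which is now free of pins. Within $B(z,\ell_{k+1})$, all such vertices and all newly frozen edges lie in one ball of radius at most $\ell_k^{5/4}$.

Take a path from $z$, stopped on first reaching distance $\ell_{k+1}$. Delete the part between its first and last visits to that ball, and cut the remainder into pieces of displacement $\ell_k$. The path has at least

$$\lambda_k\big(\ell_{k+1}-2\ell_k^{5/4}-2\ell_k-2\big)\ge\lambda_{k+1}\ell_{k+1}$$

unfrozen edges. So $z$ is good, which proves the claim.

A bad vertex at stage 0 has a frozen edge within distance $\ell_0+1$. Iterating the claim, a bad vertex at stage $k$ is witnessed by a tree with three kinds of leaves:

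- (a) an initially frozen edge, with weight $\varepsilon$;
- (b) a stage-$i$ center where Eq. (C1) fails for some $R_j$, with weight $\ell_i^{-75}$;
- (c) a stage-$i$ center where the event of Lemma 3 occurs, with weight $\ell_i^{-75}$.

By induction, the tree and the balls of its leaves lie in $B(z,4\ell_k)$. Two branches rooted at stage $i$ are therefore separated by more than $2\ell_i$.

For a fixed tree, all leaves of any one kind occur with probability at most $C_0$ times the product of their weights. For (a), Lemma 1 applies because $\sum_i2^i\ell_i^{-1/2}\le1$. For (b), the leaves involve disjoint sets of the independent $\xi_e$. For (c), apply Lemma 3 successively, noting that each earlier event is determined by the data once its ball is frozen.

Taking the geometric mean, the tree occurs with probability at most $C_0$ times the cube root of the product of all its weights. Let $\theta_k$ be the sum of these cube roots over trees with a given root. Then

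$$\theta_0\le20\ell_0^2\varepsilon^{1/3},\qquad\theta_{k+1}\le(7\ell_{k+1})^4\theta_k^2+2(7\ell_{k+1})^2\ell_k^{-25}.$$

Choose $\varepsilon$ so that $\theta_0\le\ell_0^{-14}$. If $\theta_k\le\ell_k^{-14}$, then $\theta_{k+1}=O(\ell_k^{-22})$, which is at most $\ell_{k+1}^{-14}$ for large $\ell_0$. ∎

### 3. Proof of Theorem 2

Let $k$ be maximal with $10X^2\ell_{k+1}\le|A|$. Take $\Omega=B(o,\ell_{k+1})$ and run the construction to stage $k$.

Let $\mathcal G$ be the event that $B(o,R_J)$ has no bad vertex and that the ramps (C2) about $o$ are soft. By Lemma 4 and Eq. (C1), $\mathbb P(\mathcal G)\ge1/2$ for large $|A|$.

We finish with Pfister's two-sided shift [21]. The absence of bad vertices is determined by the data. When it holds, put

$$f=\frac{\mu}{\sqrt J}\sum_{j<J}f_j,\qquad\Delta=f(o)=\mu\sqrt J .$$

The support of $f$ contains no pin, so the shifts $h\to h\pm f$ preserve the reference measure. On $\mathcal G$, softness gives $W(h+f)W(h-f)\ge e^{-1}W(h)^2$. Since $\sqrt e<2$,

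$$W(h)\le W(h+f)+W(h-f).\tag{C3}$$

Let $\hat g$ be any estimate based on the data, and let $\mathcal H=\{|h(o)-\hat g|<\Delta/2\}$. The two shifts map $\mathcal H$ to disjoint subsets of its complement. Integrating Eq. (C3) gives $\mathbb P(\mathcal G\cap\mathcal H)\le\mathbb P(\mathcal H^c)$, and hence $\mathbb P(\mathcal H^c)\ge1/4$.

We have $|h(o)-g(o)|\le k+1$, and $k=o(\Delta)$. By Eq. (B1), for large $|A|$ and $t$,

$$F_A^{(\infty)}(t)\ge\frac14\Big(\frac\Delta2-k-1\Big)^2\ge\frac{\mu^2J}{20}.$$

Maximality of $k$ gives $|A|\le\ell_k^3$ for large $|A|$, so $J\ge\frac1{15}\ln|A|$. Choosing $\mu^2\ge300K/\pi^2$ at the outset proves Eq. (4). ∎
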